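\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Hypoelliptic heat kernels on infinite-dimensional nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypoelliptic heat kernel measures on nilpotent groups of arbitrary step modeled on an abstract Wiener space. If the commutator has finite dimension $d$, the measure is equivalent to a product of Gaussian and Lebesgue measures and is quasi-invariant under the Cameron--Martin subgroup. Its Radon--Nikodym derivatives and its logarithmic derivatives of every order satisfy the $L^p$ bounds of the flat case, with constants depending only on $d$ and the order. If the commutator is infinite-dimensional, these bounds fail for some choice of the Gaussian measure. In step two we determine exactly which groups have all their heat kernel measures quasi-invariant.
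\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Driver and Gordina \cite{DG} proved a Cameron--Martin theorem for elliptic heat kernel measures on infinite-dimensional Heisenberg-like groups, and Melcher \cite{Mel} extended it to nilpotent groups of any step with finite-dimensional commutator. To our knowledge, hypoelliptic results of this kind have been confined to step two. There Baudoin, Gordina, and Melcher \cite{BGM} derived quasi-invariance with $L^p$ bounds from a curvature-dimension inequality (see also \cite{BE}). Driver, Eldredge, and Melcher \cite{DEM} then showed that the heat kernel measure has a positive density with respect to a Gaussian--Lebesgue product measure, and that its logarithmic derivatives of all orders lie in every $L^p$.

The paper \cite{DEM} ends with two problems: to treat groups of step three or higher, and to allow an infinite-dimensional center. Absolute continuity in higher step is also raised as an open question in \cite{EGLL}. Toward the second problem, Phillips \cite{Phi} has studied quasi-invariance for a class of Heisenberg-like groups with infinitely many vertical directions.

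Here we solve the first problem for every step, with estimates of the optimal order in $p$ and in the time parameter. We then show that the general answer to the second problem is negative, and find the algebraic condition that separates the good groups from the bad.

\subsection{Finite-dimensional nilpotent groups}

Let $G$ be a simply connected nilpotent Lie group with identity $\mathbf e$. We identify $G$ with its Lie algebra $\g$, writing $e^X$ for $X\in\g$ viewed as a group element. The left- and right-invariant vector fields determined by $X$ are $\tilde X$ and $\hat X$.

Let $H\subset\g$ be a subspace with an inner product and orthonormal basis $\{e_i\}$, and let $B$ be a standard Brownian motion on $H$. Brownian motion on $G$ solves the Stratonovich equation $dg_t=\sum_i\tilde e_i(g_t)\circ dB^i_t$, $g_0=\mathbf e$. Its generator is $\frac12L$, where $L=\sum_i\tilde e_i^2$. We put
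\[
\nu_T=\mathrm{Law}(g_T),\qquad P_Tf(g)=\E f(gg_T),\qquad \nabla f=\sum_i(\tilde e_if)e_i .
\]
The \textbf{horizontal distance} $\rho(g)$ is the infimum of $\|u\|_{L^2([0,1];H)}$ over the controls $u$ for which the path $\dot\sigma=\tilde u(\sigma)$, $\sigma(0)=\mathbf e$, ends at $g$. Throughout, $p'$ is the exponent conjugate to $p$, and $L^{\infty-}=\bigcap_{p<\infty}L^p$.

\begin{theorem}\label{t.fin}
For $d\ge0$ and $k\ge1$ there are constants $K_d$ and $C_{d,k}$ with the following property. Suppose that $G$ is finite-dimensional and $\dim[\g,\g]\le d$. Let $T>0$, $1<p<\infty$, and $f\in C_c^\infty(G)$. Then for unit vectors $h_1,\dots,h_k\in H$,
\begin{equation}\label{e.fin1}
\big|\E[(\hat h_1\cdots\hat h_kf)(g_T)]\big|\le C_{d,k}\,(p/T)^{k/2}\,\|f\|_{L^{p'}(\nu_T)},
\end{equation}
and whenever $\rho(g)<\infty$,
\begin{equation}\label{e.fin2}
|P_Tf(g)|\le\exp\Big(\frac{K_d(p-1)\rho(g)^2}{2T}\Big)\|f\|_{L^{p'}(\nu_T)}.
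\end{equation}
\end{theorem}

Inequality (\ref{e.fin2}) is Wang's Harnack inequality \cite{Wang}. On Carnot groups of arbitrary step it was recently proved by Baudoin and Yang \cite{BY}, with a constant depending on the homogeneous dimension. That dimension is at least $\dim H$, so their bound does not pass to infinite dimensions. The constants in Theorem \ref{t.fin} do not depend on $\dim H$.

\subsection{Infinite-dimensional groups and measurable actions}

Let $(W,H,\mu)$ be an abstract Wiener space with $H$ dense in $W$. Let $B$ be the associated Brownian motion and $\mu_T=\mathrm{Law}(B_T)$.

\begin{definition}\label{d.group}
Let $\fv$ be a Euclidean space of dimension $d<\infty$. Suppose that $\g_{CM}=H\oplus\fv$ carries a nilpotent Hilbert--Schmidt Lie bracket with $[\g_{CM},\g_{CM}]=\fv$. The \textbf{Cameron--Martin group} $G_{CM}$ is $\g_{CM}$ with the Baker--Campbell--Hausdorff product, and $G:=W\times\fv$.
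\end{definition}

If the bracket extends continuously to $W\oplus\fv$, then $G$ is a Banach Lie group of the kind studied in \cite{Mel}. As in \cite{DEM}, we do not require this. For $g=(h,z)$ and $g'=(x,c)$ in $G_{CM}$, the products $gg'$ and $g'g$ have first component $h+x$, and their second components are polynomials in
\begin{equation}\label{e.action}
z,\qquad c,\qquad [h,x],\qquad \ad_h|_{\fv},\qquad \ad_x|_{\fv}.
\end{equation}
These involve only finitely many bounded linear functionals of $x\in H$, which extend $\mu_T$-measurably to $W$. Thus $G_{CM}$ acts measurably on $G$ from both sides. When $\fv$ is central, this is the setting of \cite{DEM}.

Brownian motion $g_t$ on $G$, driven by $B$ alone, is constructed in Section \ref{s.qi}. We write $\nu_T$ for the law of $g_T$, and $g\nu_T$ and $\nu_Tg$ for its translates. The distance $\rho$ on $G_{CM}$ is defined as above. A \textbf{cylinder function} is a function
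\[
f(x,c)=\varphi(\langle x,k_1\rangle,\dots,\langle x,k_m\rangle,c),\qquad k_i\in H,\quad \varphi\in C_c^\infty(\R^m\times\fv).
\]

\subsection{Summary of results}

\begin{theorem}\label{t.main}
Let $G$ be as in Definition \ref{d.group}, of any step. Let $T>0$ and $1<p<\infty$.
\begin{enumerate}
\item The measure $\nu_T$ is equivalent to $\mu_T\otimes dc$.
\item For every $g\in G_{CM}$ we have $\rho(g)<\infty$, the measure $g\nu_T$ is equivalent to $\nu_T$, and
\[
\Big\|\frac{d(g\nu_T)}{d\nu_T}\Big\|_{L^p(\nu_T)}\le\exp\Big(\frac{K_d(p-1)\rho(g)^2}{2T}\Big).
\]
\item For $X_1,\dots,X_k\in\g_{CM}$ there is $\psi\in L^{\infty-}(\nu_T)$ such that
\[
\E[(\hat X_1\cdots\hat X_kf)(g_T)]=\E[f(g_T)\psi(g_T)]
\]
for all cylinder functions $f$. If the $X_i$ are unit vectors in $H$, then
\[
\|\psi\|_{L^p(\nu_T)}\le C_{d,k}\,(p/T)^{k/2}.
\]
\end{enumerate}
The same statements hold for right translations and left-invariant vector fields.
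\end{theorem}

The dependence on $p$ and $T$ is optimal. Indeed, projecting to $W$ shows that the norm in (2) is at least $\exp((p-1)|h|^2/2T)$ for $g=e^h$, $h\in H$, and here $\rho(g)=|h|$. The same projection takes $\psi$ to a Hermite polynomial of degree $k$, whose $L^p$ norm has order $(p/T)^{k/2}$. Even in step two, the bound in (3) sharpens \cite{DEM}, where only finiteness is obtained.

Next let $\bC$ be a separable Hilbert space and $\omega:W\times W\to\bC$ a continuous skew-symmetric bilinear map. Give $G=W\times\bC$ the product
\[
(x,c)(x',c')=\big(x+x',\,c+c'+\tfrac12\omega(x,x')\big).
\]
For any Gaussian measure $\mu$ on $W$, the map $\omega$ is Hilbert--Schmidt on $H\times H$ \cite{BGM}. Hence $g_t=(B_t,\frac12\int_0^t\omega(B_s,dB_s))$ is defined.

\begin{theorem}\label{t.center}
Suppose that the values of $\omega$ span an infinite-dimensional space, and let $T>0$.
\begin{enumerate}
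\item Suppose that $\omega(W_0,W_0)$ spans a finite-dimensional space for some closed subspace $W_0\subset W$ of finite codimension. Then for every non-degenerate $\mu$ and every $h\in H$, the measure $e^h\nu_T$ is equivalent to $\nu_T$. However, for every such $\mu$ there is an $h\in H$ for which the density is not in $L^2(\nu_T)$.
\item If there is no such $W_0$, then there is a non-degenerate $\mu$ for which $e^h\nu_T$ and $\nu_T$ are mutually singular for every nonzero $h\in H$.
\end{enumerate}
\end{theorem}

It follows that, in every step, the hypothesis $\dim\fv<\infty$ is necessary for Theorem \ref{t.main}(2) to hold for all $\mu$; see Corollary \ref{c.necessary}.

We now outline the proof of Theorem \ref{t.fin}. Section \ref{s.model} confines the brackets of length three or more to a bounded number of directions. In the remaining directions we can use a conditionally Gaussian representation, in the spirit of \cite{DEM}, and Section \ref{s.gamma} obtains local bounds on the density from it. Roughly speaking, these show that a localized derivative of the heat kernel is dominated by the heat kernel at a later time. The finite-dimensional criterion of \cite[Theorem C(vi)]{BY} also rests on such a time delay.

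In infinite dimensions heat kernel measures at different times are mutually singular, so we cannot simply add time. Instead, in Section \ref{s.exchange} we take it from a later increment of the same path. This is possible because every group element commutes with all but boundedly many horizontal directions, and it works except on an event of exponentially small probability. The use of many convolution factors to improve the integrability of a logarithmic derivative has a commutative precedent in \cite{Bob}.

\section{Reduction to model groups}\label{s.model}

\begin{definition}\label{d.model}
Let $H=E\oplus Y$ be an orthogonal sum of Hilbert spaces with $\dim E<\infty$. Let $\omega:H\times H\to\bC$ be a bounded skew-symmetric bilinear map whose values span $\bC$, with $\dim\bC\le d$ and $\omega(E,E)=0$. Let $F$ be the free nilpotent group of step $r=d+1$ over $E$, identified with its Lie algebra $\mathfrak f$. The \textbf{model group} is $\cG=F\times Y\times\bC$ with the product
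\[
(u,y,c)(u',y',c')=\big(uu',\,y+y',\,c+c'+\tfrac12\omega(x,x')\big).
\]
Here $x=x(g):=u_1+y\in H$ for $g=(u,y,c)$, and $u_1$ is the $E$-component of $u$.
\end{definition}

\begin{lemma}\label{l.model}
Let $\g$ be a nilpotent Lie algebra with $\dim[\g,\g]\le d$. Let $H\subset\g$ be a Hilbert space on which the bracket with any fixed element of $\g$ is continuous, and let $h_1,\dots,h_k\in H$. Then there is a model group $\cG$ over $H$ with $h_i\in E$ and $\dim E\le d^3+d^2+k$, and a homomorphism $\pi:\cG\to G$ whose differential is the identity on $H$.
\end{lemma}

\begin{proof}
The space $H_1=\{x\in H:[x,[\g,\g]]=0\}$ is closed and has codimension at most $d^2$. For $x,y\in H_1$ and $X\in\g$,
\[
[X,[x,y]]=[[X,x],y]+[x,[X,y]]=0,
\]
so $[H_1,H_1]$ is central. Let
\[
Y=\{y\in H_1:\ [y,H_1^\perp]=0,\ y\perp h_1,\dots,h_k\},\qquad E=Y^\perp .
\]
Then $\dim E\le d^3+d^2+k$, the space $Y$ commutes with $[\g,\g]$, and $[Y,H]$ is central. Hence
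\[
\omega(x,x'):=[x,x']-[P_Ex,P_Ex']
\]
takes central values and vanishes on $E\times E$. It is separately continuous, and therefore bounded. Let $\bC$ be the span of its values.

The step of $\g$ is at most $d+1$, so the inclusion of $E$ extends to a homomorphism $\pi_F:\mathfrak f\to\g$. Put $\pi(u,y,c)=\pi_F(u)+y+c$. Since $Y$ commutes with $[\g,\g]$,
\[
[\pi(u,y,c),\pi(u',y',c')]=\pi_F([u,u'])+\omega(x,x').
\]
So $\pi$ is a homomorphism of Lie algebras, and hence of groups.
\end{proof}

From here through Section \ref{s.exchange}, $\cG$ is a finite-dimensional model group. Constants may depend on $d$, on $\dim E$, and on the parameters named in each statement, \emph{but never on $Y$ or $\omega$}.

\begin{notation}\label{n.norms}
For $\lambda\in\bC^*$ define $\Omega_\lambda$ by $\langle\Omega_\lambda x,x'\rangle=\lambda(\omega(x,x'))$. We give $\bC$ the inner product for which $\|\Omega_\lambda\|_{HS}=|\lambda|$. The seminorm $\|x\|_\omega^2:=\sum_i|\omega(x,e_i)|^2$ then satisfies
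\begin{equation}\label{e.semi}
\sum_i\|e_i\|_\omega^2\le d,\qquad \|x\|_\omega\le\sqrt d\,|x|,\qquad|\omega(x,x')|\le\|x\|_\omega|x'|.
\end{equation}
Fix a Euclidean norm on $\mathfrak f$ that extends the norm of $E$ and makes the layers orthogonal, and set
\[
|g|^2:=|u|^2+\|y\|_\omega^2+|c|^2 .
\]
\end{notation}

The group $\cG$ is stratified, with dilations $\delta_s$, and Lebesgue measure is a bi-invariant Haar measure. Note that $|\delta_sg|\ge s|g|$ for $s\ge1$. For $v\in H$ and $h\in E$,
\begin{equation}\label{e.fields}
\tilde v=\widetilde{P_Ev}^{\,F}+\partial_{P_Yv}+\tfrac12\omega(x,v)\cdot\partial_c,\qquad
\hat h=\hat h^F+\tfrac12\omega(h,y)\cdot\partial_c,
\end{equation}
where the superscript indicates a vector field on $F$.

Brownian motion on $\cG$ is $g_t=(S_t,B^Y_t,Z_t)$, where $S$ is the Brownian motion on $F$ driven by $B^E$ and $Z_t=\frac12\int_0^t\omega(B_s,dB_s)$. As on any stratified group, its density $p_t$ is a strictly positive Schwartz function \cite[Chapter IV]{VSC}. We write
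\[
p_t(u,y,c)=\phi_t(y)\,\gamma_t(u,y,c),
\]
where $\phi_t$ is the density of $B_t^Y$. By scaling, $\gamma_t=t^{-q/2}\gamma_1\circ\delta_{1/\sqrt t}$, where $q$ is the homogeneous dimension of $F$ plus $2\dim\bC$.

We will use L\'evy's expansion \cite{Levy}. On $[0,1]$,
\begin{equation}\label{e.fourier}
B_t=tB_1+\sum_{n\ge1}\frac{\sqrt2}{2\pi n}\big(\xi_n\sin2\pi nt+\eta_n(1-\cos2\pi nt)\big),
\end{equation}
where $B_1,\xi_n,\eta_n$ are independent standard Gaussian vectors, and
\begin{equation}\label{e.levy}
Z_1=\frac1{2\pi}\sum_{n\ge1}\frac1n\,\omega(\xi_n-\sqrt2B_1,\eta_n).
\end{equation}

\section{Estimates on $\gamma_t$}\label{s.gamma}

Let $\Gamma_\Phi$ denote the Malliavin matrix of an $\R^n$-valued Wiener functional $\Phi$. We need the following consequence of \cite[Proposition 2.1.4]{Nua} and Fourier inversion.
\begin{itemize}
\item[(M)] Suppose that $\Phi$ and a real functional $\Xi$ are Malliavin smooth, and that $(\det\Gamma_\Phi)^{-1}\in L^{\infty-}$. Then the measure $\E[\Xi;\Phi\in\cdot\,]$ has a smooth density. Each derivative of this density is bounded by a polynomial in finitely many Sobolev norms of $\Phi$ and $\Xi$ and $L^p$ norms of $(\det\Gamma_\Phi)^{-1}$. The polynomial depends only on $n$ and the order of the derivative.
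\end{itemize}
We also recall two facts about a sum of Wiener chaoses of order at most $m$. All Sobolev norms on it are bounded by multiples of the $L^2$ norm. Moreover, its nonzero elements satisfy $\PP(|\Xi|\le\varepsilon\E|\Xi|)\le C_m\varepsilon^{1/m}$ \cite{CW}.

Finally, a nonnegative quadratic form $Q$ on $\R^n$ satisfies
\begin{equation}\label{e.det}
(\det Q)^{-1/2}=\int_{|\lambda|=1}Q(\lambda)^{-n/2}\,d\lambda,
\end{equation}
with normalized surface measure. So negative moments of $Q(\lambda)$, uniformly in unit vectors $\lambda$, give negative moments of $\det Q$.

The next lemma is well known, and we include a proof for completeness.

\begin{lemma}\label{l.free}
We have $(\det\Gamma_{S_1})^{-1}\in L^{\infty-}$.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be an orthonormal basis of $E$, and for $\lambda\in\mathfrak f^*$ put
\[
Q_t(\lambda)=\int_0^t\sum_i\langle\lambda,\Ad_{S_s}e_i\rangle^2\,ds .
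\]
The Malliavin derivative of $S_1$ at time $s$ in direction $e_i$, translated to the identity from the right, is $\Ad_{S_s}e_i$. Translations have Jacobian one, so $\det\Gamma_{S_1}=\det Q_1$.

The vectors $\Ad_ue_i$, $u\in F$, span $\mathfrak f$, and $S_s$ has a positive density. Hence $\E Q_t(\lambda)\ge c_t|\lambda|^2$ with $c_t>0$, and \cite{CW} gives
\[
\PP(Q_t(\lambda)\le\varepsilon|\lambda|^2)\le C_t\varepsilon^{1/2r}.
\]

Now let $|\lambda|=1$ and divide $[0,1]$ into $m$ equal intervals. Given the past, the contribution of $[j/m,(j+1)/m]$ to $Q_1(\lambda)$ is a copy of $Q_{1/m}(\lambda_j)$, where $\lambda_j=\lambda\circ\Ad_{S_{j/m}}$. Also $|\lambda_j|^{-1}\le\|\Ad_{S_{j/m}}^{-1}\|\in L^{\infty-}$. Therefore
\[
\PP(Q_1(\lambda)\le\varepsilon^2)\le\PP\big(\min_j|\lambda_j|^2<\varepsilon\big)+(C_{1/m}\,\varepsilon^{1/2r})^m\le C'_m\varepsilon^{m/2r}.
\]
Since $m$ is arbitrary, (\ref{e.det}) finishes the proof.
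\end{proof}

\begin{proposition}\label{p.gamma}
Let $h_1,\dots,h_k\in E$ be unit vectors, $k\ge0$, and let $D=\hat h_k\cdots\hat h_1$.
\begin{enumerate}
\item For each $l$ there are $C,M$ such that
\[
|D\gamma_1(g)|+|\nabla D\gamma_1(g)|\le C(1+\|y\|_\omega)^M(1+|g|)^{-l}.
\]
\item For each $R$ there is $C$ such that $C^{-1}\le\gamma_t(g)\le C$ for $|g|\le R$ and $1\le t\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z^y$ be the series (\ref{e.levy}) with $B_1^Y$ replaced by the fixed vector $y$. Then $\gamma_1(\cdot,y,\cdot)$ is the density of $\Phi=(S_1,Z^y)$. The components of $\Phi$ lie in chaoses of order at most $\max(r,2)$. By (\ref{e.semi}), their $L^2$ norms are at most $C(1+\|y\|_\omega)$.

The vector $S_1$ does not involve the variables $P_Y\xi_n$, and $Z^y$ is affine in them. Given all the other variables, $Z^y$ is therefore Gaussian, with some mean $\mathbf m$ and with covariance
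\[
\Sigma(\lambda)=\frac1{4\pi^2}\sum_{n\ge1}\frac{|P_Y\Omega_\lambda\eta_n|^2}{n^2}.
\]
Since $\Omega_\lambda$ is skew-symmetric and $P_E\Omega_\lambda P_E=0$, we have $\|P_Y\Omega_\lambda\|_{HS}^2\ge\frac12|\lambda|^2$. Using $\det(I+A)\ge1+\tr A$ for $A\ge0$, we obtain for $|\lambda|=1$ and $s>0$ that
\[
\E e^{-s\Sigma(\lambda)}\le\prod_{n\ge1}\Big(1+\frac{s}{4\pi^2n^2}\Big)^{-1/2}=\Big(\frac{\sqrt s/2}{\sinh(\sqrt s/2)}\Big)^{1/2}.
\]
So all negative moments of $\Sigma(\lambda)$, and by (\ref{e.det}) of $\det\Sigma$, are uniformly bounded.

The variables $P_Y\xi_n$ contribute the block matrix $\operatorname{diag}(0,\Sigma)$ to $\Gamma_\Phi$. The other variables contribute a nonnegative matrix whose upper left block is $\Gamma_{S_1}$. Taking Schur complements gives
\[
\det\Gamma_\Phi\ge\det\Gamma_{S_1}\cdot\det\Sigma .
\]
By Lemma \ref{l.free}, all moments of $(\det\Gamma_\Phi)^{-1}$ are uniformly bounded.

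Apply (M) with $\Xi$ a monomial in $\Phi$. This shows that every derivative of $\gamma_1$ in $(u,c)$ is bounded by $C(1+\|y\|_\omega)^M(1+|u|+|c|)^{-l}$. For a unit vector $v\in Y$, the function $\partial_v\gamma_1$ is minus the divergence in $c$ of the density of $\E[\partial_vZ^y;\Phi\in\cdot\,]$. Here $\partial_vZ^y$ is Gaussian with bounded variance, so the same bounds hold for $\partial_v\gamma_1$ and its derivatives in $(u,c)$.

By (\ref{e.semi}) and (\ref{e.fields}), $D\gamma_1$ and $\tilde vD\gamma_1$, for any unit vector $v\in H$, are combinations of these derivatives. The coefficients are bounded by polynomials in $|u|$ and $\|y\|_\omega$. This proves (1), and with it the upper bound in (2).

For the lower bound we may take $t=1$, by scaling. Let $\|y\|_\omega\le R$ and
\[
\Xi=(\det\Sigma)^{-1}+\tr\Sigma+|\mathbf m|^2 .
\]
The Sobolev norms of $\Xi$ are uniformly bounded. By (M), the measure $\E[\Xi;S_1\in\cdot\,]$ has a uniformly bounded density. The density of $S_1$ is bounded below on $\{|u|\le R\}$, so $\E[\Xi\mid S_1=u]\le C_1$ for almost every such $u$.

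Thus, given $S_1=u$, we have $\Xi\le2C_1$ with probability at least $\frac12$. On that event the Gaussian density with mean $\mathbf m$ and covariance $\Sigma$ is bounded below on $\{|c|\le R\}$. The lower bound follows for almost every $(u,c)$, and then everywhere by continuity.
\end{proof}

\section{Exchanging time between increments}\label{s.exchange}

Fix $D$ as in Proposition \ref{p.gamma}, with $k\ge1$. For $0<\tau\le1$ and an exponent $M$, define
\[
w_\tau(g)=\tau^{d/2}\Big(1+\frac{\|y\|_\omega}{\sqrt\tau}\Big)^M\phi_\tau(y)\,1_{\{|g|\le1\}}.
\]
By (\ref{e.semi}), $\int w_\tau\,dg\le C$ uniformly in $\tau$.

\subsection{Localization}

\begin{lemma}\label{l.local}
There are $C,M$ such that, for all $T\ge2$,
\[
|Dp_T|\le C\int_0^1w_\tau*p_{T-\tau}\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $\chi_0$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi(\tau,g)=\chi_0(\tau+|g|^2)$. Since $D$ is right-invariant, $Dp_\tau$ solves the heat equation and $(Dp_\tau)*p_{T-\tau}=Dp_T$. By scaling and rapid decay, $\|(1-\chi)Dp_\tau\|_{L^1}\to0$ as $\tau\downarrow0$. Differentiating $(\chi Dp_\tau)*p_{T-\tau}$ in $\tau$ therefore gives
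\[
Dp_T=\int_0^1\sigma_\tau*p_{T-\tau}\,d\tau,\qquad \sigma_\tau:=(\tfrac12L-\partial_\tau)(\chi Dp_\tau).
\]
By (\ref{e.fields}), $Dp_\tau=\phi_\tau D\gamma_\tau$. Hence
\[
\sigma_\tau=\phi_\tau\Big\{\Big(\tfrac12L\chi-\partial_\tau\chi-\frac{\langle\nabla\chi,y\rangle}{\tau}\Big)D\gamma_\tau+\langle\nabla\chi,\nabla D\gamma_\tau\rangle\Big\}.
\]

Formula (\ref{e.fields}) also gives, for $v\in H$,
\begin{align*}
\tilde v|g|^2&=\widetilde{P_Ev}^{\,F}|u|^2+2\langle y,P_Yv\rangle_\omega+c\cdot\omega(x,v),\\
L|g|^2&=L^F|u|^2+2\sum_i\|P_Ye_i\|_\omega^2+\tfrac12\|x\|_\omega^2,\\
\langle\nabla|g|^2,y\rangle&=2\|y\|_\omega^2+c\cdot\omega(u_1,y).
\end{align*}
By (\ref{e.semi}), the quantities $|\nabla\chi|$, $L\chi$, $\partial_\tau\chi$, and $\langle\nabla\chi,y\rangle$ are thus uniformly bounded. They vanish unless $\frac12\le\tau+|g|^2\le1$. On that set, $1+|\delta_{1/\sqrt\tau}g|\ge(2\tau)^{-1/2}$. So Proposition \ref{p.gamma}(1) and scaling yield
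\[
|\sigma_\tau|\le C\tau^{(l-q-k-2)/2}\big(1+\|y\|_\omega/\sqrt\tau\big)^M\phi_\tau(y)\,1_{\{|g|\le1\}}.
\]
Take $l=q+k+d+2$.
\end{proof}

\subsection{The exchange lemma}

The next lemma moves one unit of time from right to left across an arbitrary element $b$, at a cost that does not depend on $b$.

\begin{lemma}\label{l.exchange}
There are a constant $C$ and a measurable function $\theta:\cG^3\to[0,1]$ with the following properties.
\begin{enumerate}
\item If $|a|\le1$ and $b\in\cG$, then $\int\theta(a,b,g)p_2(g)\,dg\ge\frac12$.
\item If $b\in\cG$, $0<\tau\le1$, and $f\ge0$ is measurable, then
\[
\iint f(abg)\,\theta(a,b,g)\,w_\tau(a)p_2(g)\,da\,dg\le C\iint f(abg)\,p_{1+\tau}(a)p_1(g)\,da\,dg .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_b=\{v\in Y:\omega(v,x(b))=0\}$. This subspace has codimension at most $d$ in $Y$, and $e^v=(0,v,0)$ commutes with $b$ for every $v\in Y_b$. Let $\Pi$ and $\Pi'$ be the orthogonal projections of $Y$ onto $Y_b$ and its complement. Factor $\phi_t=\phi_t^{\Pi}\phi_t^{\Pi'}$ accordingly.

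Let $g=(u,y,c)$ have density $p_2$. Given $g$, let $v\in Y_b$ be Gaussian with mean $\frac12\Pi y$ and covariance $\frac12\Pi$. The joint density of $(g,v)$ is
\begin{equation}\label{e.joint}
\gamma_2(g)\,\phi_2^{\Pi'}(\Pi'y)\,\phi_1^{\Pi}(\Pi y-v)\,\phi_1^{\Pi}(v).
\end{equation}
In particular, $v$ is a standard Gaussian vector in $Y_b$. It is independent of $x(g)-v$, which is centered Gaussian with covariance at most $2I$. For $|a|\le1$, (\ref{e.semi}) now gives
\[
\E\|v\|_\omega^2\le d,\quad \E|\Pi'y|^2\le2d,\quad \E|\omega(v,x(g))|^2\le2d,\quad \E|\omega(x(a),v)|^2\le C .
\]
Also $\E|g|^2\le C$. By Chebyshev's inequality there is a uniform $R$ such that the event
\begin{equation}\label{e.good}
\max\big\{|g|,\ |\Pi'y|,\ |e^{-v}g|,\ |ae^v|\big\}\le R
\end{equation}
has probability at least $\frac12$. Let $\theta(a,b,g)$ be its conditional probability given $g$. Then (1) holds.

Put $a'=ae^v$ and $g'=e^{-v}g$, so that $abg=a'bg'$. On the event (\ref{e.good}) we have $\phi_2^{\Pi'}(\Pi'y)\le C\phi_1^{\Pi'}(\Pi'y)$. Proposition \ref{p.gamma}(2) also gives $\gamma_2(g)\le C\gamma_1(g')$ there. Hence (\ref{e.joint}) is at most $Cp_1(g')\phi_1^\Pi(v)$ on this event.

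For fixed $v$, the substitution $(a,g)\mapsto(a',g')$ preserves Lebesgue measure. So the left side of (2) is at most
\[
C\iint f(a'bg')\,1_{\{|a'|\le R\}}\,I(y')\,p_1(g')\,da'\,dg',
\]
where $y'$ is the $Y$-component of $a'$ and
\[
I(y')=\tau^{d/2}\int_{Y_b}\Big(1+\frac{\|y'-v\|_\omega}{\sqrt\tau}\Big)^M\phi_\tau(y'-v)\,\phi_1^\Pi(v)\,dv .
\]
Since $\gamma_{1+\tau}(a')\ge C^{-1}$ for $|a'|\le R$, it remains to prove that $I(y')\le C\phi_{1+\tau}(y')$ when $\|y'\|_\omega\le R$.

Completing the square gives
\[
\phi_\tau(y'-v)\,\phi_1^\Pi(v)=\phi_\tau^{\Pi'}(\Pi'y')\,\phi_{1+\tau}^\Pi(\Pi y')\,\phi^\Pi_{\tau/(1+\tau)}\Big(v-\frac{\Pi y'}{1+\tau}\Big).
\]
When $v$ is distributed according to the last factor,
\[
y'-v=\frac{\Pi'y'}{1+\tau}+\frac{\tau y'}{1+\tau}-\sqrt{\frac\tau{1+\tau}}\;\zeta ,
\]
with $\zeta$ a standard Gaussian vector in $Y_b$. Writing $s=|\Pi'y'|$, we get
\[
\|y'-v\|_\omega/\sqrt\tau\le\sqrt d\,s/\sqrt\tau+R+\|\zeta\|_\omega .
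\]
The moments of $\|\zeta\|_\omega$ are uniformly bounded, and $\Pi'$ has rank at most $d$. Therefore
\[
I(y')\le C\phi_{1+\tau}^\Pi(\Pi y')\,(1+s/\sqrt\tau)^Me^{-s^2/2\tau}
\le C\phi_{1+\tau}^\Pi(\Pi y')\,e^{-s^2/4\tau}\le C\phi_{1+\tau}(y'),
\]
where the last step uses $2\tau\le1+\tau$.
\end{proof}

\subsection{Moments of logarithmic derivatives}

\begin{proposition}\label{p.moments}
There is $C$ such that $\|Dp_T/p_T\|_{L^p(\nu_T)}\le C(p/T)^{k/2}$ for all $p\ge1$ and $T>0$.
\end{proposition}

\begin{proof}
Take first $T=2m+2$ with $m\ge1$ an integer. Let $A\subset\cG$ be a Borel set and $0<\tau\le1$. Let $\zeta_1,\dots,\zeta_m$ have law $\nu_2$ and let $\zeta_{m+1}$ have law $\nu_{2-\tau}$, all independent. Then
\[
\int_Aw_\tau*p_{T-\tau}\,dg=\int w_\tau(a)\,\PP(a\zeta_1\cdots\zeta_{m+1}\in A)\,da .
\]
For $|a|\le1$ and $1\le j\le m$, put $\theta_j=\theta(a,\zeta_1\cdots\zeta_{j-1},\zeta_j)$. By Lemma \ref{l.exchange}(1),
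\[
\E[e^{-\theta_j}\mid\zeta_1,\dots,\zeta_{j-1}]\le1-\tfrac12(1-e^{-1})\le e^{-1/4}.
\]
Hence $\PP(\sum_j\theta_j<m/8)\le e^{-m/8}$, and
\[
\PP(a\zeta_1\cdots\zeta_{m+1}\in A)\le e^{-m/8}+\frac8m\sum_{j=1}^m\E\big[\theta_j1_A(a\zeta_1\cdots\zeta_{m+1})\big].
\]

Integrate this against $w_\tau(a)\,da$. In the $j$th term, fix all the $\zeta_i$ with $i\ne j$ and apply Lemma \ref{l.exchange}(2). That term is then at most
\[
C\,\big(\nu_{1+\tau}*\nu_{2(j-1)}*\nu_1*\nu_{2(m-j)}*\nu_{2-\tau}\big)(A)=C\nu_T(A).
\]
Lemma \ref{l.local} now gives
\[
\int_A|Dp_T|\,dg\le C_0\big(\nu_T(A)+e^{-m/8}\big).
\]
For $A=\{|Dp_T/p_T|>2C_0\}$ this implies $\nu_T(A)\le e^{-m/8}$. By scaling,
\[
\nu_1\big(|Dp_1/p_1|>2C_0(2m+2)^{k/2}\big)\le e^{-m/8}\qquad\text{for all }m\ge1 .
\]
Integrating this tail bound proves the case $T=1$, and scaling gives the rest.
\end{proof}

\section{Quasi-invariance and smoothness}\label{s.qi}

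\begin{proof}[Proof of Theorem \ref{t.fin}]
Take $\cG$ and $\pi$ from Lemma \ref{l.model}. The map $\pi$ carries Brownian motion on $\cG$ to Brownian motion on $G$, and $\hat h(f\circ\pi)=(\hat hf)\circ\pi$ for $h\in H$. Integration by parts on $\cG$ gives
\[
\E[(\hat h_1\cdots\hat h_kf)(g_T)]=(-1)^k\int_{\cG}(f\circ\pi)\,Dp_T\,dg .
\]
Since $\dim E$ is bounded in terms of $d$ and $k$, (\ref{e.fin1}) follows from Proposition \ref{p.moments} and H\"older's inequality.

The passage to (\ref{e.fin2}) is the standard one of \cite{ATW,BGM}. For $k=1$ and $h=h_1$, the function $\psi=-\hat hp_T/p_T$ on $\cG$ has mean zero and $L^p$ norm at most $C_{d,1}\sqrt{p/T}$ for all $p$. It is therefore sub-Gaussian:
\[
\E e^{s\psi}\le e^{K_ds^2/2T}\qquad(s\in\R)
\]
for a suitable $K_d$.

Let $f>0$ be a constant plus a function in $C_c^\infty(G)$, and put
\[
\mathcal E_f=\frac{P_T(f\log f)}{P_Tf}-\log P_Tf .
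\]
We have $\tilde hP_Tf(\mathbf e)=\E[(\hat hf)(g_T)]$. So the entropy inequality gives, for all $s\in\R$,
\[
s\,\tilde h\log P_Tf(\mathbf e)\le\mathcal E_f(\mathbf e)+K_ds^2/2T .
\]
Optimizing in $s$ and $h$ and using left invariance, we get the reverse logarithmic Sobolev inequality
\[
|\nabla\log P_Tf|^2\le\frac{2K_d}{T}\,\mathcal E_f .
\]

Now let $\sigma$ be a horizontal path from $g$ to $\mathbf e$ with control $u$, and let $\alpha=\alpha(t)=1+t(p'-1)$. Then
\[
\frac d{dt}\,\frac{\log P_Tf^{\alpha}(\sigma(t))}{\alpha}\ge\frac{p'-1}{\alpha^2}\,\mathcal E_{f^\alpha}-\frac{|u(t)|}{\alpha}\sqrt{\frac{2K_d\,\mathcal E_{f^\alpha}}T}\ge-\frac{K_d|u(t)|^2}{2T(p'-1)} .
\]
Integrate over $[0,1]$, minimize over $\sigma$, and use $(p'-1)^{-1}=p-1$. This proves (\ref{e.fin2}) for such $f$, and the general case follows by approximating $|f|$.
\end{proof}

We turn to the setting of Definition \ref{d.group}. Apply Lemma \ref{l.model} to $\g_{CM}$; the resulting $\omega$ is Hilbert--Schmidt. Let $H_n\supset E$ be increasing finite-dimensional subspaces of $H$ with dense union, and let $P_n$ be the orthogonal projections onto them. Then $G_n=H_n\times\fv$ is a subgroup of $G_{CM}$. By the lemma, its Brownian motion is
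\[
g^n_t=\Big(P_nB_t,\ c_t+\frac12\int_0^t\omega(P_nB_s,dP_nB_s)\Big),
\]
where $c_t$ is the $\fv$-component of $\pi_F(S_t)$ and does not depend on $n$. By It\^o's isometry the integral converges in $L^2$. It then converges in every $L^p$, because it lies in the second chaos.

\begin{definition}
\textbf{Hypoelliptic Brownian motion} on $G$ is the limit
\[
g_t=\Big(B_t,\ c_t+\frac12\int_0^t\omega(B_s,dB_s)\Big).
\]
\end{definition}

The limit does not depend on the choice of $E$, since the $H_n$ can be chosen to contain any two such spaces. When $\fv$ is central, it is the process studied in \cite{DEM}.

\begin{proof}[Proof of Theorem \ref{t.main}]
We begin with (3). Let $h_1,\dots,h_k\in H$ be unit vectors, and choose the $H_n$ to contain them. For a cylinder function $f$, (\ref{e.action}) shows that $\hat h_1\cdots\hat h_kf$ is a smooth function of polynomial growth in $c$ and finitely many linear functionals of $x$. So we may apply (\ref{e.fin1}) on $G_n$ and let $n\to\infty$. This gives (\ref{e.fin1}) on $G$ for cylinder functions.

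Cylinder functions are dense in $L^{p'}(\nu_T)$, so duality produces $\psi$ and its bound. By nilpotency, $H$ generates $\g_{CM}$. Hence any product $\hat X_1\cdots\hat X_k$ is a linear combination of products of horizontal fields, and (3) follows.

For (2), note that for large $n$ the commutator of $H_n\oplus\fv$ is all of $\fv$. Then $H_n$ generates $H_n\oplus\fv$, and Chow's theorem shows that $\rho$ is finite on $G_{CM}$.

Let $u$ be a control steering $\mathbf e$ to $g=(h,z)$, and choose the $H_n$ to contain $h$. The control $P_nu$ steers $\mathbf e$ to some $g^{(n)}=(h,z_n)\in G_n$. We have $z_n\to z$, because the endpoint is a finite sum of iterated integrals of the control. For a cylinder function $f$, (\ref{e.action}) shows that $f(g^{(n)}g^n_T)\to f(gg_T)$ in probability. Applying (\ref{e.fin2}) on $G_n$ and passing to the limit, we find
\[
|\E f(gg_T)|\le\exp\Big(\frac{K_d(p-1)\|u\|_{L^2}^2}{2T}\Big)\|f\|_{L^{p'}(\nu_T)}.
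\]
By duality, $g\nu_T\ll\nu_T$, and minimizing over $u$ gives the stated bound. The same result for $g^{-1}$ gives $\nu_T\ll g\nu_T$.

For (1), average the measures $e^z\nu_T$, $z\in\fv$, against a positive probability density on $\fv$. By (2), the average is equivalent to $\nu_T$. On the other hand, for $\mu_T$-almost every $x$ and every $c$, the map $z\mapsto e^z(x,c)$ is a diffeomorphism of $\fv$ onto $\{x\}\times\fv$. So the average is also equivalent to $\mu_T\otimes dc$.

Finally, the law of each $g_T^n$ is invariant under inversion, and hence so is $\nu_T$. This interchanges the left and right statements.
\end{proof}

\section{Infinite-dimensional centers}\label{s.center}

In this section we prove Theorem \ref{t.center}. By dilation we may take $T=1$.

\subsection{Quasi-invariance in the first case}

Let $E=\R^m$, and for $a\in E$ let $b_t=a+B^E_t$. Put
\[
A=\frac12\int_0^1b\wedge db,\qquad \bar b=\int_0^1b\,dt,\qquad V=\int_0^1(b-\bar b)^{\otimes2}\,dt .
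\]

\begin{lemma}\label{l.theta}
For every $a$, the law of $\Theta=(b_1,A,\bar b,V)$ is equivalent to Lebesgue measure on $E\times U$. Here $U$ is the set of triples $(A,\bar b,V)$ with $V$ positive definite.
\end{lemma}

\begin{proof}
Changing $a$ transforms $\Theta$ by an affine bijection of $E\times U$, so we take $a=0$. Condition on $b_1=x$ and write $\xi_n'=\xi_n-\sqrt2x$ in (\ref{e.fourier}). Then
\[
\Big(A,\ \bar b-\frac x2,\ V\Big)=\sum_{n\ge1}\Big(\frac{\xi'_n\wedge\eta_n}{2\pi n},\ \frac{\sqrt2\,\eta_n}{2\pi n},\ \frac{(\xi'_n)^{\otimes2}+\eta_n^{\otimes2}}{4\pi^2n^2}\Big)
\]
is a sum of independent terms. Let $\Psi_N$ be the $N$th partial sum, viewed as a polynomial map on $E^{2N}$.

We claim that the image of $\Psi_N$ contains any given compact subset of $U$ once $N$ is large. Fix a large $n_0$.
\begin{itemize}
\item The first component can be produced by $\binom m2$ modes $n>2n_0$, with $\xi_n'$ and $\eta_n$ of size $O(\sqrt n)$.
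\item The second can then be corrected by the modes $n_0<n\le2n_0$, with $\xi'_n=0$ and $\eta_n=n\beta/n_0$ for a bounded vector $\beta$.
\item These choices contribute $O(1/n_0)$ to the third component. The positive definite remainder is supplied by the first $m$ modes, with $\eta_n=0$.
\end{itemize}
This proves the claim.

By Sard's theorem, a polynomial map whose image has interior points is a submersion off a null set, and almost every point of its image is a regular value. So for large $N$ the law of the partial sum is equivalent to Lebesgue measure on the image of $\Psi_N$. The tail of the series is independent of the partial sum, and it tends to zero in probability. The full sum is therefore absolutely continuous, and it charges every compact subset of $U$ of positive measure. It is carried by $U$ because $V\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.center}(1)]
Fix $h\in H$. Let $Y=H\cap W_0\cap h^\perp$, and let $E=Y^\perp$ have orthonormal basis $e_1,\dots,e_m$. For $a\in E$ put $b=a+B^E$ and
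\[
I_0=B_1^Y,\qquad I_i=\int_0^1b^i\,dB^Y,\qquad Z^Y=\frac12\int_0^1\omega(B^Y,dB^Y).
\]
Then $Z^Y$ takes values in the finite-dimensional space $\bC_0$ spanned by $\omega(Y,Y)$. Integration by parts gives
\begin{equation}\label{e.split}
e^ag_1=\Big(b_1+I_0,\ \omega(A)+\sum_{i=1}^m\omega(e_i,I_i)-\tfrac12\omega(b_1,I_0)+Z^Y\Big),
\end{equation}
where $\omega$ is regarded as a linear map on $\Lambda^2E$. Thus $e^ag_1$ is a function of $(\Theta,I,Z^Y)$, and this function does not depend on $a$.

Given $b$, the vector $I$ is centered Gaussian. Its law depends only on the Gram matrix of $1,b^1,\dots,b^m$ in $L^2[0,1]$, which is a function of $\Theta$. By Lemma \ref{l.theta}, the measure class of $(\Theta,I)$ does not depend on $a$. For quasi-invariance it now suffices to show that, given $b$ and $I$, the law of $Z^Y$ is equivalent to Lebesgue measure on $\bC_0$.

Fix $b$, and expand $B^Y$ as in (\ref{e.fourier}). For $1\le l\le\dim\bC_0$ choose unit vectors $s^{(l)}\in\ell^2$ with disjoint finite supports, each orthogonal to the cosine coefficient sequences of all the $b^i$. Put
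\[
\xi^{(l)}=\sum_ns^{(l)}_n\xi_n,\qquad \eta^{(l)}=\sum_n\frac{s^{(l)}_n}{n}\,\eta_n .
\]
The $\xi^{(l)}$ are independent copies of $B_1^Y$. They are independent of $B_1^Y$, of the $\eta_n$, and of the residuals $\xi_n-\sum_ls_n^{(l)}\xi^{(l)}$, and these variables determine $I$. Given these variables, (\ref{e.levy}) shows that $Z^Y$ is Gaussian with covariance
\[
\lambda\mapsto\frac1{4\pi^2}\sum_l|P_Y\Omega_\lambda\eta^{(l)}|^2,\qquad\lambda\in\bC_0 .
\]
The $\eta^{(l)}$ are independent. For each fixed $\lambda\ne0$ in $\bC_0$ we have $P_Y\Omega_\lambda\eta^{(l)}\ne0$ almost surely. So each summand almost surely lowers the dimension of the kernel until the kernel is zero, and the covariance is non-degenerate. The law of $Z^Y$ given $b$ and $I$ is thus a mixture of non-degenerate Gaussians. Taking $a=0$ and $a=h$ proves that $e^h\nu_1$ is equivalent to $\nu_1$.

For the second assertion take $Y=H\cap W_0$ and $E=Y^\perp$, so that $P_E$ extends continuously to $W$. The span of $\omega(H,H)$ is infinite-dimensional, while that of $\omega(E,E)$ and $\omega(Y,Y)$ is finite-dimensional. As $\lambda$ ranges over the orthogonal complement of the latter, the operators $P_Y\Omega_\lambda|_E$ therefore form an infinite-dimensional space.

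Inductively choose such $\lambda_j$ so that the operators $T_j=P_Y\Omega_{\lambda_j}|_E$ have norm one and mutually orthogonal ranges. Each step imposes only finitely many linear conditions. Passing to a subsequence, we may assume $T_j^*T_j\to R^2$ with $R\ge0$ and $R\ne0$. Choose $h\in E$ with $\langle Rh,h\rangle=\tr R$, and define
\[
\zeta_j(x,c)=\lambda_j\cdot\big(c+\tfrac12\omega(P_Ex,x)-\omega(h,x)\big),\qquad Q=\limsup_n\frac1n\sum_{j\le n}\zeta_j^2 .
\]
By (\ref{e.split}), $\zeta_j(e^ag_1)=\int_0^1\langle T_j(b_t-h),dB^Y_t\rangle$. Given $b$, these are independent centered Gaussian variables. So the law of large numbers gives
\[
Q(e^ag_1)=\int_0^1|R(B^E_t+a-h)|^2\,dt\qquad\text{a.s.}
\]

For a real Brownian motion $\beta$, the Cameron--Martin formula \cite[Chapter XI]{RY} reads
\[
\E\exp\Big(-\frac{s^2}2\int_0^1(v+\beta_t)^2dt\Big)=(\cosh s)^{-1/2}\exp\Big(-\frac{v^2}2\,s\tanh s\Big).
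\]
Put $f_s=e^{-s^2Q/2}$ and diagonalize $R$. As $s\to\infty$,
\[
\log\E f_s(e^hg_1)=-\frac s2\tr R+O(1),\qquad \log\|f_s\|_{L^2(\nu_1)}=-\frac s{\sqrt2}\tr R+O(1).
\]
By the Cauchy--Schwarz inequality, the density of $e^h\nu_1$ cannot lie in $L^2(\nu_1)$.
\end{proof}

\subsection{Singularity in the second case}

Let $b^1,b^2,\dots$ be independent real Brownian motions, and put
\[
x_i=b^i_1,\qquad A_{ij}=\frac12\int_0^1(b^i\,db^j-b^j\,db^i).
\]
For $\alpha\in\ell^2$, let $\mathbf P_\alpha$ be the law of the translated array
\[
x_i'=x_i+\alpha_i,\qquad A'_{ij}=A_{ij}+\tfrac12(\alpha_ix_j-\alpha_jx_i).
\]

\begin{lemma}\label{l.singular}
The measures $\mathbf P_\alpha$, $\alpha\in\ell^2$, are mutually singular.
\end{lemma}

\begin{proof}
We recover $\alpha$ from the array. For $j\ne i$,
\[
S_{ji}:=A'_{ji}+\tfrac12x_i'x_j'=\int_0^1(b_1^i-b_t^i)\,db^j_t+\alpha_j\big(x_i+\tfrac12\alpha_i\big).
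\]
Define Borel functions of the array by
\[
m_i^0=x_i',\qquad m_i^{k+1}=\limsup_n\frac1n\sum_{j\le n,\ j\ne i}S_{ji}\,m_j^k .
\]
Let $\varphi\in L^2[0,1]$. Given $b^i$, the variables $\int(b^i_1-b^i_t)\,db^j_t\cdot\int\varphi\,db^j$, $j\ne i$, are independent and identically distributed, with mean $\int_0^1(\int_0^t\varphi)\,db^i_t$. The terms containing $\alpha_j$ do not affect the averages, by the Cauchy--Schwarz inequality and $n^{-1}\sum_{j\le n}\alpha_j^2\to0$. By induction,
\[
m_i^k=\int_0^1\frac{t^k}{k!}\,db^i_t\qquad\text{a.s. for all }k\ge1 .
\]
The functions $t^k$, $k\ge1$, span a dense subspace of $L^2[0,1]$. So a fixed sequence of linear combinations of the $m_i^k$, $k\ge1$, converges almost surely to $x_i$. Thus $\alpha_i=x_i'-x_i$ is $\mathbf P_\alpha$-almost surely given by a Borel function of the array that does not depend on $\alpha$.
\end{proof}

For $N\ge2$, call $v\in W^N$ \textbf{free} if the vectors $\omega(v_i,v_j)$, $i<j$, are linearly independent. The $v_i$ are then linearly independent as well.

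\begin{lemma}\label{l.tuples}
In case (2) of Theorem \ref{t.center}, free tuples are dense in $W^N$ for every $N\ge2$.
\end{lemma}

\begin{proof}
Suppose that no $N$-tuple is free, and choose $v$ at which the family $\{\omega(v_i,v_j)\}$ has maximal rank. The rank is constant near $v$. So there are smooth real functions $c_{ij}$ near $v$ with
\[
\sum_{i<j}c_{ij}(v')\,\omega(v_i',v_j')=0
\]
and, after relabeling, $c_{12}(v)\ne0$.

Let $W_0$ consist of those $x\in W$ for which all the $c_{ij}$ have vanishing derivative at $v$ in the directions $(x,0,\dots,0)$ and $(0,x,0,\dots,0)$. This subspace is closed and has finite codimension. For $x,x'\in W_0$, substitute $v'=(v_1+sx,v_2+tx',v_3,\dots,v_N)$ and apply $\partial_s\partial_t$ at $s=t=0$. We find that $c_{12}(v)\,\omega(x,x')$ lies in the span of the $\omega(v_i,v_j)$, contrary to hypothesis.

So a free tuple exists. Along any line through it, the Gram determinant of the $\omega(v_i,v_j)$ is a nonzero polynomial, and density follows.
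\end{proof}

\begin{proof}[Proof of Theorem \ref{t.center}(2)]
Let $\mathcal X$ be the Banach space of sequences $w=(w_i)$ in $W$ with $\sum\|w_i\|<\infty$. For $w\in\mathcal X$, let $\mu^w$ be the law of $\sum x_iw_i$. Its Cameron--Martin space is $\{w(\alpha):\alpha\in\ell^2\}$, where $w(\alpha)=\sum\alpha_iw_i$. The heat kernel measure $\nu^w$ is the law of
\[
g^w=\Big(\sum_ix_iw_i,\ \sum_{i<j}A_{ij}\,\omega(w_i,w_j)\Big),
\]
which depends continuously in probability on $w$.

Let $\Delta(w,\alpha)\in[0,1]$ be the total variation distance between $\nu^w$ and $e^{w(\alpha)}\nu^w$. Give the set
\[
\mathcal K_n=\Big\{\alpha\in\ell^2:\ |\alpha|\le n,\ \max_{i\le n}|\alpha_i|\ge1/n\Big\}
\]
the weak topology, in which it is compact. The map $(w,\alpha)\mapsto w(\alpha)$ is continuous on $\mathcal X\times\mathcal K_n$, so $\Delta$ is lower semicontinuous there. Hence
\[
\mathcal U_n=\{w\in\mathcal X:\ \Delta(w,\alpha)>1-1/n\text{ for all }\alpha\in\mathcal K_n\}
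\]
is open.

Let $\Delta_N(\alpha)$ be the total variation distance between the marginals of $\mathbf P_0$ and $\mathbf P_\alpha$ on the indices $i,j\le N$. These marginals are translates of a density on a finite-dimensional group, so $\Delta_N$ is continuous on $\mathcal K_n$. By Lemma \ref{l.singular}, $\Delta_N\uparrow1$ on $\mathcal K_n$, and by Dini's theorem the convergence is uniform.

If $w=(w_1,\dots,w_N,0,0,\dots)$ with $(w_1,\dots,w_N)$ free, then $\Delta(w,\alpha)=\Delta_N(\alpha)$. So Lemma \ref{l.tuples} shows that $\mathcal U_n$ is dense.

The sequences whose span is dense in $W$ also form a dense $G_\delta$ subset of $\mathcal X$. By Baire's theorem, one of them lies in every $\mathcal U_n$. For this $w$ the measure $\mu^w$ is non-degenerate, and $\Delta(w,\alpha)=1$ for every $\alpha\ne0$.
\end{proof}

\begin{corollary}\label{c.necessary}
Let $\g=W\oplus\fv$ be a separable nilpotent Banach Lie algebra in which $\fv$ is the closure of $[\g,\g]$. If $\dim\fv=\infty$, then there are a non-degenerate Gaussian measure on $W$ and an $h\in H$ such that $e^h\nu_1$ has no density in $L^2(\nu_1)$.
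\end{corollary}

\begin{proof}
Let $\g_k$ be the closure of the $k$th term of the lower central series, so that $\g_2=\fv$. We claim that $\g_2/\g_3$ is infinite-dimensional.

Suppose it is not, and assume inductively that $\g_k/\g_{k+1}$ is spanned by finitely many $k$-fold brackets. The elements of $\g$ that commute modulo $\g_3$ with all the entries of these brackets form a subspace $\mathfrak c$ of finite codimension. The Jacobi identity gives $[\mathfrak c,\g_k]\subset\g_{k+2}$, so $\g_{k+1}/\g_{k+2}$ is finite-dimensional. By nilpotency $\dim\fv<\infty$, a contradiction.

Inject $\g_2/\g_3$ continuously into a separable Hilbert space $\bC$. This gives a homomorphism from $G$ to a group $W\times\bC$ as in Theorem \ref{t.center}. In either case of that theorem, we obtain $w\in\mathcal X$ and $h$ for which the conclusion holds on $W\times\bC$ with $\mu=\mu^w$.

Since $\sum\|w_i\|<\infty$, Brownian motion on $G$ is given by its absolutely convergent Chen--Strichartz series \cite{Str}, and it projects to Brownian motion on $W\times\bC$. An $L^2$ density on $G$ would descend to one on $W\times\bC$ by conditional expectation.
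\end{proof}

\section{Conclusion}

For nilpotent groups of any step, a finite-dimensional commutator is exactly the condition under which every hypoelliptic heat kernel measure satisfies Cameron--Martin estimates of Gaussian form. In step two, quasi-invariance of all heat kernel measures under horizontal translations holds for a slightly larger class, which Theorem \ref{t.center} identifies.

Some questions remain. We have not determined the growth of the best constant $K_d$. It is at least quadratic in $d$. Indeed, on a Carnot group of homogeneous dimension $Q$ one has $\int|\nabla\log p_1|^2\,d\nu_1=Q$ \cite{BB}, which forces $K_d\ge Q/\dim H$, and the filiform groups then give $K_d\ge d^2/4$.

Also, Theorem \ref{t.center} classifies groups rather than pairs $(G,\mu)$. A group in case (2) may still carry particular quasi-invariant heat kernel measures. We have no criterion for a given $\mu$, and we do not know the analogue of this classification in higher step.

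\end{document}
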